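\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\title[Lines on Fermat surfaces]
 {A short proof that the lines on a Fermat surface span a primitive lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Degtyarev's theorem that the lines on the complex
Fermat surface of any degree~$m$ span a primitive subgroup of the Picard
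group, and hence the whole group if $m\le4$ or $m$ is prime to~$6$.
We first treat a single family of $m^2$ lines and then combine the three
families by linear algebra. The proof also yields an integral basis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
We work over~$\C$. For $m\ge1$, consider the Fermat surface
\[
\Phi_m:=\{z_0^m+z_1^m+z_2^m+z_3^m=0\}\subset\PP^3,
\]
and write $\bS_m\subset\Pic\Phi_m\subset H_2(\Phi_m)$ for the integral span
of the lines lying on it. Shioda~\cite{Shioda} (see also
\cite[Theorem~3.1]{SSvL}) proved that
\begin{equation}\label{eq.Shioda}
\bS_m\otimes\Q=(\Pic\Phi_m)\otimes\Q
\quad\Longleftrightarrow\quad
m\le4\ \text{ or }\ \gcd(m,6)=1.
\end{equation}
Aoki and Shioda~\cite{AS} asked whether, in these degrees, the equality
persists over~$\Z$. This is classical for $m\le3$ and due to Mizukami for
$m=4$ (see~\cite{SSvL} for the history). Sch\"utt, Shioda, and
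van Luijk~\cite{SSvL} confirmed it for $m\le100$ with the help of a computer,
and Degtyarev~\cite{D1} settled the general case. The purpose of this note is
to give a simpler proof of his result.

\begin{theorem}[Degtyarev]\label{th.Pic}
If $m\le4$ or $\gcd(m,6)=1$, then $\Pic\Phi_m=\bS_m$.
\end{theorem}

By~\eqref{eq.Shioda}, the quotient $\Pic\Phi_m/\bS_m$ is finite in these
degrees. Thus, as in~\cite{D1}, it is enough to prove the next theorem, which
has no restriction on~$m$.

\begin{theorem}[Degtyarev; see \S\ref{s.proof}]\label{th.main}
For every $m\ge1$, the group $H_2(\Phi_m)/\bS_m$ is torsion free. Hence, so is
its subgroup $\Pic\Phi_m/\bS_m$.
\end{theorem}

The proof in~\cite{D1} computes the fundamental group of the complement of
seven lines in the plane, passes to the Alexander module of an abelian
covering, and bounds the number of generators of this module by means of a
seven step filtration. The bound is then matched with the known rank
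of~$\bS_m$. A second proof~\cite{D2} starts from the same module and shortens
the filtration to four steps. Degtyarev and Shimada~\cite{DS} reach an
equivalent algebraic problem through Pham's description~\cite{Pham} of the
homology of the affine Fermat variety; their reduction works in all even
dimensions, and for surfaces they refer to~\cite{D1} for the vanishing of the
torsion.

The proof below needs neither the Alexander module nor Pham's theorem, and the
rank of~$\bS_m$ comes out of it rather than going in. Its starting point is
another theorem of~\cite{D1}. Let $p$, $q$ be binary forms of degree~$m$
without multiple factors. On the smooth surface
\[
\Sigma_{p,q}:=\{p(z_0,z_1)=q(z_2,z_3)\}\subset\PP^3,
\]
the locus $\{p=q=0\}$ consists of $m^2$ lines; let $\bS_{p,q}$ be their
integral span.

\begin{theorem}[Degtyarev; see \S\ref{s.spheres}]\label{th.pq}
The group $H_2(\Sigma_{p,q})/\bS_{p,q}$ is torsion free.
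\end{theorem}

In~\cite{D1}, this statement is a by-product of the computation for~$\Phi_m$.
We go in the opposite direction: we prove it directly and apply it to each of
the three families of lines on~$\Phi_m$. The argument also gives a basis
of~$\bS_m$. (For a rational basis in the case of odd~$m$, see
\cite[\S4]{SSvL}.) The lines $L_i^{a,b}$ in the statement are defined in
\S\ref{s.lines}.

\begin{addendum}[see \S\ref{s.basis}]\label{ad.basis}
For $m\ge3$, the group $\bS_m$ has a $\Z$-basis consisting of the class of a
plane section, the lines
\[
L_i^{a,b},\qquad i=1,2,3,\quad 0\le a\le m-2,\quad 0\le b\le m-1-i,
\]
and, if $m$ is even, one more line $L_3^{0,m-3}$.
\end{addendum}

\subsection{An outline of the proof}
We have to show that the dimension of the span of the lines does not drop
modulo a prime, see \S\ref{S.prelim}. Modulo the class of a plane section,
the three families span three subspaces $V_1$, $V_2$, $V_3$.
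In \S\ref{S.family}, we show that, over any field~$F$,
\[
V_i\cong F[x,y]/(\varphi(x),\varphi(y)),\qquad
\varphi(t):=1+t+\dots+t^{m-1}.
\]
There are commuting automorphisms $g_1,g_2,g_3$ of~$\Phi_m$ such that $g_i$
acts identically on~$V_i$. Hence, $V_1\cap V_2$ lies in the kernel of
$g_1-1$ on~$V_2$, and $(V_1+V_2)\cap V_3$ lies in the kernel of
$(g_1-1)(g_2-1)$ on~$V_3$. \emph{Each of these kernels is computed within a
single family.} In \S\ref{S.proof}, we check that they are no larger in
positive characteristic than over~$\C$, where both inclusions are equalities.
In this way, we never need to find all integral relations among the lines.

\subsection{Sources}
Several ingredients come from earlier work. Torsion is detected by comparing
dimensions over $\F_\ell$ and~$\C$, as it is for cyclic Delsarte surfaces
in~\cite{D2}. The idea of intersecting the lines with explicit spheres and the
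ring attached to one family appear in~\cite{DS}; our spheres are joins of the
kind used by Pham~\cite{Pham} and Sebastiani--Thom~\cite{ST}. The invariance
of the $i$-th family under~$g_i$ is among the relations exploited
in~\cite{D1,D2}. The relations that we obtain from quadrics in
\S\ref{s.quadrics} are derived by means of characters in \cite[\S4]{SSvL}.
What appears to be new is the reduction of three families to one.

\section{Preliminaries}\label{S.prelim}

\subsection{Prerequisites}\label{s.prereq}
Homology is taken with coefficients in~$\Z$. A smooth surface $X\subset\PP^3$
is simply connected. Therefore, $H_2(X)=H^2(X)$ is a free abelian group of
finite rank, and $\Pic X$ embeds into it. We use the same symbol for a curve
and its class, and we denote by~$h$ the class of a plane section.

Let $C\subset X$ be a curve and $\sigma\colon S^2\to X$ a continuous map with
$\sigma^{-1}(C)$ finite. The intersection number $\sigma\cdot C$ is the degree
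of the line bundle $\sigma^*\mathcal O_X(C)$, and so it is a sum of local
indices. The index at $P\in\sigma^{-1}(C)$ is the winding number
of $\lambda\circ\sigma$ along a small positive circle about~$P$, where
$\lambda$ is a local equation of~$C$.

\subsection{Primitivity via dimensions}
Assume that $X$ contains a line~$L$. Since $h\cdot L=1$, the group
$H_2(X)/\Z h$ is free. Thus, the dimension of the vector space
\[
V:=(H_2(X)/\Z h)\otimes F
\]
is the same for all fields~$F$. Given a subgroup $\bS\subset H_2(X)$
containing~$h$, let $d_F(\bS)$ be the dimension of the subspace of~$V$ spanned
by the image of~$\bS$.

\begin{lemma}\label{lem.criterion}
If $d_{\F_\ell}(\bS)\ge d_{\C}(\bS)$ for each prime~$\ell$, then
$Q:=H_2(X)/\bS$ is torsion free.
\end{lemma}

\begin{proof}
We have $\dim(Q\otimes F)=\dim V-d_F(\bS)$. If $Q$ had an element of prime
order~$\ell$, we would have $\dim(Q\otimes\F_\ell)>\dim(Q\otimes\C)$.
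\end{proof}

\subsection{The three families of lines}\label{s.lines}
Theorem~\ref{th.main} is obvious for the plane~$\Phi_1$ and the
quadric~$\Phi_2$, where the lines generate all of~$H_2$. From now on, when
speaking about~$\Phi_m$, we assume that $m\ge3$. It is well known
(see, e.g., \cite{BS}) that $\Phi_m$ then has exactly $3m^2$ lines, namely
\[
L_i(\alpha,\beta):=\{z_i=\alpha z_0,\ z_k=\beta z_j\},\qquad
\alpha^m=\beta^m=-1,
\]
where $i=1,2,3$ is the number of the \emph{family} and $j<k$ are the two other
elements of $\{1,2,3\}$. Put $\omega:=\exp(\pi\sqrt{-1}/m)$ and
$\zeta:=\omega^2$, and abbreviate
$L_i^{a,b}:=L_i(\omega\zeta^a,\omega\zeta^b)$.

Let $g_i$ be the automorphism of~$\Phi_m$ that multiplies $z_j$ and~$z_k$
by~$\zeta$, leaving $z_0$ and~$z_i$ unchanged. The automorphisms
$g_1,g_2,g_3$ commute and have order~$m$. They act on the $i$-th family as
follows:
\begin{equation}\label{eq.action}
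g_iL_i^{a,b}=L_i^{a,b},\qquad
g_jL_i^{a,b}=L_i^{a+1,b+1},\qquad
g_kL_i^{a,b}=L_i^{a+1,b-1}.
\end{equation}
Since they preserve~$h$, they also act on~$V$. We denote by $V_i\subset V$ the
subspace spanned by the $i$-th family.

\section{A single family}\label{S.family}

\subsection{Dual spheres: proof of Theorem~\ref{th.pq}}\label{s.spheres}
After linear changes of the variables $(z_0,z_1)$ and $(z_2,z_3)$, we can
assume that
\[
p=c\prod_{a=0}^{m-1}(z_1-\alpha_az_0),\qquad
q=\prod_{b=0}^{m-1}\lambda_b,\quad \lambda_b:=z_3-\beta_bz_2,
\]
where $c\ne0$. The lines in question are
$L^{a,b}:=\{z_1=\alpha_az_0,\ \lambda_b=0\}$. The planes $\{\lambda_b=0\}$ and
$\{z_1=\alpha_az_0\}$ give the relations
\begin{equation}\label{eq.planes}
\sum_{a'}L^{a',b}=\sum_{b'}L^{a,b'}=h\qquad\text{for all $a$, $b$}.
\end{equation}
For $1\le a\le m-1$, let $\epsilon_a$ be the function on $\{0,\dots,m-1\}$
that equals $1$ at~$a$, equals $-1$ at~$0$, and vanishes elsewhere.

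\begin{lemma}\label{lem.sphere}
For any $1\le a,b\le m-1$, there is a map $\sigma\colon S^2\to\Sigma_{p,q}$
such that $\sigma\cdot h=0$ and
$\sigma\cdot L^{a',b'}=\epsilon_a(a')\,\epsilon_b(b')$ for all $a'$, $b'$.
\end{lemma}

\begin{proof}
We work in the chart $z_0=1$, with the coordinates $z_1\in\C$ and
$(z_2,z_3)\in\C^2$.

In the line $\{z_2=1\}\subset\C^2$, draw a figure eight loop~$\gamma_0$ about
the points $z_3=\beta_b$ and $z_3=\beta_0$, avoiding the zeros of~$q$, so that
each function $\lambda_{b'}$ has winding number $\epsilon_b(b')$
along~$\gamma_0$. These numbers sum up to zero. Hence,
$q\circ\gamma_0=e^\tau$ for a continuous function $\tau\colon S^1\to\C$. The
loop $\gamma:=e^{-\tau/m}\gamma_0$ in~$\C^2$ has the same winding numbers and
satisfies $q\circ\gamma=1$.

Next, choose a path $u\colon[0,1]\to\C$ from $\alpha_a$ to~$\alpha_0$ such
that $p(1,u(s))\ne0$ for $0<s<1$, and a continuous function
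$r\colon[0,1]\to\C$ with $r(s)^m=p(1,u(s))$. The formula
\[
\sigma(s,\theta):=\bigl(u(s),\,r(s)\gamma(\theta)\bigr),\qquad
(s,\theta)\in[0,1]\times S^1,
\]
defines a map to~$\Sigma_{p,q}$. Since $r(0)=r(1)=0$, it contracts each
boundary circle of the cylinder to a point and thus descends to~$S^2$.
We orient the sphere so that the circles $s=\mathrm{const}$ are positive about
the pole $s=0$; then they are negative about the pole $s=1$.

The image of~$\sigma$ misses the plane $\{z_0=0\}$; hence, $\sigma\cdot h=0$.
Away from the poles we have $p\ne0$, so that only the poles can be mapped to
the lines. The pole $s=0$ goes to the point $(\alpha_a,0,0)$, which lies on
$L^{a',b'}$ if and only if $a'=a$. As $\alpha_a$ is a simple root, $(z_2,z_3)$
are local coordinates on the surface at this point, and $\lambda_{b'}$ is a
local equation of~$L^{a,b'}$. The local index is the winding number of
$\theta\mapsto r(s)\lambda_{b'}(\gamma(\theta))$ for a small $s>0$, which
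is $\epsilon_b(b')$. In the same way, the pole $s=1$ contributes
$-\epsilon_b(b')$ if $a'=0$ and nothing otherwise.
\end{proof}

\begin{corollary}\label{cor.basis}
Over any field~$F$, the lines $L^{a,b}$ with $1\le a,b\le m-1$ form a basis of
the subspace of~$V$ spanned by all $m^2$ lines.
\end{corollary}

\begin{proof}
They span this subspace by~\eqref{eq.planes}. The intersections with the
spheres of Lemma~\ref{lem.sphere} vanish on~$h$, and so they define linear
forms on~$V$. On the lines listed, the matrix of these forms is the identity.
\end{proof}

Thus, $d_F(\bS_{p,q})=(m-1)^2$ for all~$F$, and Theorem~\ref{th.pq} follows
from Lemma~\ref{lem.criterion}.\qed

\subsection{The spaces $V_i$}\label{s.Vi}
Return to the Fermat surface and consider the rings
\[
B:=F[x]/(\varphi(x)),\qquad A:=B[y]/(\varphi(y)).
\]
We have $x^m=1$ in~$B$ and $y^m=1$ in~$A$; in particular, $x$ and~$y$ are
units. Hence, the monomials $x^ay^b$ with $1\le a,b\le m-1$ form a basis
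of~$A$.

\begin{corollary}\label{cor.module}
For each $i=1,2,3$, the assignment $x^ay^b\mapsto L_i^{a,b}$ defines an
isomorphism of vector spaces $A\cong V_i$. It identifies $g_i$, $g_j$, $g_k$
with the multiplication by $1$, $xy$, $xy^{-1}$, respectively.
\end{corollary}

\begin{proof}
Write the equation of~$\Phi_m$ as $-(z_0^m+z_i^m)=z_j^m+z_k^m$. The lines of
\S\ref{s.spheres} are then those of the $i$-th family. The map is well defined
by~\eqref{eq.planes} and bijective by Corollary~\ref{cor.basis}. The last
assertion restates~\eqref{eq.action}.
\end{proof}

\section{Proof of the main theorem}\label{S.proof}

\subsection{Two kernels}\label{s.kernels}
Introduce the subspaces
\[
K_2:=V_2\cap\Ker(g_1-1),\qquad
K_3:=V_3\cap\Ker\bigl((g_1-1)(g_2-1)\bigr).
\]
Since $g_1$, $g_2$ commute and $g_i-1$ annihilates~$V_i$, we have
\begin{equation}\label{eq.inclusions}
V_1\cap V_2\subset K_2,\qquad (V_1+V_2)\cap V_3\subset K_3.
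\end{equation}
Put $\delta_m:=1$ for even~$m$ and $\delta_m:=0$ for odd~$m$.

\begin{lemma}\label{lem.kernels}
Over any field~$F$, one has $\dim K_2=m-1$ and $\dim K_3\le2(m-1)-\delta_m$.
If $F=\C$, the inequality is an equality.
\end{lemma}

\begin{proof}
We use Corollary~\ref{cor.module} and the fact that the kernel and the
cokernel of an endomorphism of~$A$ have the same dimension.

The cokernel of $g_1-1$ on~$V_2$ is $A/(xy-1)$. This ring is~$B$, because
$\varphi(x^{-1})=x^{1-m}\varphi(x)$. Hence, $\dim K_2=m-1$.

On~$V_3$, the operator $(g_1-1)(g_2-1)$ is the multiplication by
\[
(xy-1)(xy^{-1}-1)=-xy^{-1}f,\qquad\text{where}\quad
f:=y^2-(x+x^{-1})y+1.
\]
Its cokernel is $A/(f)=D/(\varphi(y))$, where the ring
$D:=B[y]/(f)=B\oplus By$ has dimension $2(m-1)$. This proves the inequality
for odd~$m$. For even~$m$, it remains to show that
\begin{equation}\label{eq.even}
\varphi(y)\ne0\quad\text{in $D$}.
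\end{equation}
In this case, $\varphi(t)=(1+t)\psi(t)$, where
$\psi(t):=1+t^2+\dots+t^{m-2}$. The Laurent polynomial $t^{1-m/2}\psi(t)$ is
invariant under $t\mapsto t^{-1}$, and so it is a polynomial in $t+t^{-1}$.
In~$D$, the element~$y$ is a unit and $y+y^{-1}=x+x^{-1}$. Therefore,
\[
\varphi(y)=(y/x)^{m/2-1}\bigl(\psi(x)+\psi(x)y\bigr)\quad\text{in $D$}.
\]
Since $\psi$ is monic of degree $m-2$, we have $\psi(x)\ne0$ in~$B$,
and~\eqref{eq.even} follows.

If $F=\C$, then $A$ is the ring of functions on the set of pairs $(x,y)$ of
$m$-th roots of unity other than~$1$. The function $f=(y-x)(y-x^{-1})$ has two
zeros for each $x\ne-1$ and one zero for $x=-1$, a value that occurs exactly
when $m$ is even. Hence, $\dim K_3=2(m-1)-\delta_m$.
\end{proof}

\subsection{Quadric sections}\label{s.quadrics}
The only relations between different families that we need are those valid
over~$\C$.

\begin{lemma}\label{lem.quadrics}
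If $F=\C$, both inclusions in~\eqref{eq.inclusions} are equalities.
\end{lemma}

\begin{proof}
The commuting operators $g_1$, $g_2$ have finite order, so they are
simultaneously diagonalizable on~$V_3$. Thus, $K_3$ is spanned by vectors
of~$V_3$ that are fixed either by~$g_1$ or by~$g_2$. For both inclusions, it is
therefore enough to prove that, for $i\ne n$, every vector of~$V_i$ fixed
by~$g_n$ lies in~$V_n$. Permuting $z_1,z_2,z_3$, we can assume that $i=1$ and
$n=2$.

By averaging, the $g_2$-invariant part of~$V_1$ is spanned by the orbit sums
$\sum_\alpha L_1(\alpha,\xi\alpha)$, where $\xi^m=1$ and $\alpha$ runs over
the $m$-th roots of~$-1$. The quadric $\{z_0z_3=\xi z_1z_2\}$ contains the $2m$
distinct lines
\begin{align*}
L_1(\alpha,\xi\alpha)&=\{z_1=\alpha z_0,\ z_3=\xi\alpha z_2\},\\
L_2(\alpha,\xi\alpha)&=\{z_2=\alpha z_0,\ z_3=\xi\alpha z_1\}.
\end{align*}
The divisor that it cuts on~$\Phi_m$ has degree~$2m$ and hence is the sum of
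these lines. Consequently,
$\sum_\alpha L_1(\alpha,\xi\alpha)=2h-\sum_\alpha L_2(\alpha,\xi\alpha)$, and
the image of this class in~$V$ belongs to~$V_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
The group $\bS_m$ contains~$h$ by~\eqref{eq.planes}, and its image in~$V$
spans $V_1+V_2+V_3$. By Corollary~\ref{cor.module},
inclusions~\eqref{eq.inclusions}, and Lemma~\ref{lem.kernels}, over any
field~$F$ we have
\begin{align*}
d_F(\bS_m)
 &=3(m-1)^2-\dim(V_1\cap V_2)-\dim\bigl((V_1+V_2)\cap V_3\bigr)\\
 &\ge3(m-1)^2-\dim K_2-\dim K_3\\
 &\ge3(m-1)(m-2)+\delta_m.
\end{align*}
For $F=\C$, the two inequalities are equalities, by Lemmas~\ref{lem.quadrics}
and~\ref{lem.kernels}, respectively. Thus, $d_F(\bS_m)\ge d_{\C}(\bS_m)$ for
all~$F$, and Lemma~\ref{lem.criterion} completes the proof.\qed

\begin{remark}\label{rem.rank}
We have recovered the formula $\rank\bS_m=3(m-1)(m-2)+\delta_m+1$
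of~\cite{Shioda}. If one quotes this formula, as is done in~\cite{D1,D2}, then
\S\ref{s.quadrics} and the last paragraph of the proof of
Lemma~\ref{lem.kernels} can be omitted.
\end{remark}

\subsection{Proof of Addendum~\ref{ad.basis}}\label{s.basis}
We claim that the lines listed are linearly independent in~$V$ over any
field~$F$. A relation among them has the form $v_1+v_2+v_3=0$, where
$v_i\in V_i$ is written, by Corollary~\ref{cor.module}, as a polynomial
in~$B[y]$. Here, $\deg v_1\le m-2$, $\deg v_2\le m-3$, and
$v_3=cy^{m-3}+(\text{lower terms})$, with $c\in F$ and $c=0$ if $m$ is odd.

By~\eqref{eq.inclusions}, we have $v_3\in K_3$, that is, $\varphi(y)$ divides
$fv_3$ in $B[y]$. Comparing the leading terms, we get $fv_3=c\varphi(y)$. For
even~$m$, this forces $c=0$, see~\eqref{eq.even}. Thus, $fv_3=0$ in either
case, and $v_3=0$ since $f$ is monic. Now $v_2\in K_2$, so that
$(y-x^{-1})v_2$ is a multiple of~$\varphi(y)$ of degree less than $m-1$.
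Hence, $v_2=0$, and then $v_1=0$.

Let $\bS'\subset\bS_m$ be generated by $h$ and the $3(m-1)(m-2)+\delta_m$ lines
listed. By the claim and Lemma~\ref{lem.criterion}, these generators form a
basis of~$\bS'$ and $H_2(\Phi_m)/\bS'$ is torsion free. By
Remark~\ref{rem.rank}, its subgroup $\bS_m/\bS'$ is finite, hence
trivial.\qed

\end{document}
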